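\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Two-block structure of upper tails\\ for cycles and regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Fix $0<p<r<1$ and a graph $H$. The probability that $G_{n,p}$ has as many copies of $H$ as a typical $G_{n,r}$, and the structure of $G_{n,p}$ on this event, are governed by a variational problem over graphons. Lubetzky and Zhao asked whether, for regular $H$, its minimizers always have at most two blocks. We show that they do for every $\Delta$-regular $H$ whenever
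\[
(r/p)^{\Delta}\ge \Delta^{K},
\]
where $K$ is an absolute constant. For each pair $(p,r)$ this settles the question for all regular graphs outside finitely many degrees. For each regular $H$, and so for each cycle, we also solve the problem for \emph{all} $r$ once $p$ is below a constant depending on $H$. There are then exactly three phase transitions, and the minimizer is unique except at the middle one, which is of first order. For an arbitrary graph, a deviation by a bounded factor and small $p$, we show that three blocks suffice, and two if the graph is connected.
\end{abstract}

\section{Introduction}
Throughout, $H$ is a graph with $v$ vertices (none isolated), $e$ edges and maximum degree $\Delta\ge2$, and $\xi_H$ counts the copies of $H$ in $G_{n,p}$. The upper tail problem asks for the size of
\begin{equation}\label{tail}
\pr(\xi_H\ge(1+\eta)\E\xi_H),
\end{equation}
and for the mechanism that produces the extra copies.

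Janson, Oleszkiewicz and Ruci\'nski \cite{JOR} found the logarithm of (\ref{tail}) to within a factor $\ln(1/p)$. Its order was determined for triangles by Chatterjee \cite{Chat} and by DeMarco and Kahn \cite{DK}, and for all cycles by Raz \cite{Raz}. When $p\to0$ the leading constant is now known in wide generality; see \cite{BGLZ,HMS,BB,CHMS}. Unless $p$ is very small, the mechanism is, to first order, a planted clique or a planted \emph{hub} (a set of vertices joined to everything).

For constant $p$ the logarithm of (\ref{tail}) has order $n^2$, but the leading constant and the mechanism are much less well understood. To describe what is known we need some definitions. A \emph{graphon} is a symmetric measurable $W:[0,1]^2\to[0,1]$. It has \emph{at most $k$ blocks} if $[0,1]$ can be split into $k$ sets with $W$ a.e.\ constant on the product of any two. We identify graphons that differ by a relabeling of $[0,1]$. Set
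\[
t(H,W)=\int\prod_{ij\in E(H)}W(x_i,x_j)\,dx,\qquad
I(w)=w\ln\frac wp+(1-w)\ln\frac{1-w}{1-p},
\]
and $\cI(W)=\iint I(W)$. We always relate $r\in(p,1)$ to $\eta$ by $r^e=(1+\eta)p^e$. A \emph{minimizer} is a graphon attaining
\begin{equation}\label{var}
\Phi(p,r)=\min\{\cI(W):t(H,W)\ge r^e\}.
\end{equation}

\begin{thm}[\cite{CV,LZ}]\label{known}
Fix $H$ and $0<p<r<1$.
\begin{enumerate}[label=(\alph*)]
\item The probability (\ref{tail}) is $\exp[-(\Phi(p,r)+o(1))\binom n2]$. Conditioned on this event, the cut distance from $G_{n,p}$ to the set of minimizers tends to $0$ in probability.
\item Let $H$ be regular and $p<(\Delta-1)/(\Delta-1+\exp[\Delta/(\Delta-1)])$. There are $p<r_-<r_+<1$, depending on $p$ and $\Delta$, such that the constant $r$ is the only minimizer if $r\notin(r_-,r_+)$ and is not a minimizer if $r\in(r_-,r_+)$. For larger $p$ it is always the only minimizer.
\end{enumerate}
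\end{thm}

What happens in the \emph{symmetry breaking} interval $(r_-,r_+)$ has been open since \cite{CV}, even for triangles. Lubetzky and Zhao \cite[Section 7]{LZ} asked whether the minimizers there always have two blocks. If so, (\ref{var}) is a problem in four real variables and the conditioned graph looks like a two-part block model. There is numerical support for this \cite{KBLY}. Recently Lim, Im, Kim, Nam and Yang \cite{LIKNY}, building on \cite{KRRS}, proved it near the boundary of the symmetry breaking region, apart from one exceptional point, which they approach along a curve. At the other extreme, Radin and Sadun \cite{RS} identified the entropy maximizers with given edge density and nearly extremal triangle density; this bears on (\ref{var}) for $H=K_3$, fixed $r$ and $p\to0$. (For the weaker question of finitely many blocks, see \cite{ARW}.)

Our first result is uniform over all regular graphs.

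\begin{thm}\label{uniform}
There is an absolute constant $K$ such that, for every $\Delta$-regular $H$ and all $0<p<r<1$ with $(r/p)^\Delta\ge\Delta^K$, every minimizer has at most two blocks.
\end{thm}

The pairs $(p,r)$ not covered form a region of area $O(\Delta^{-1}\ln\Delta)$. In particular, at \emph{every} fixed $(p,r)$ the answer to the question is yes for all regular graphs of large degree, for instance for all large cliques. (These are not cases of constant minimizers: by (\ref{cliquebound}) below, symmetry is broken once $r^\Delta\ln(1/p)<I(r)$.)

Our second result treats all $r$ at once. For regular $H$, let $v_1,v_2,\ldots$ be the orders of its components and let $Q(\theta)=\sum\theta^{|D|}$, summed over independent sets $D$. We will see that
\begin{equation}\label{ustar}
Q(u/2)=\prod_k(1+u^{v_k/2})
\end{equation}
has a unique positive root $u_*$. Put $\eta_*=Q(u_*/2)-1$; so $\eta_*=27/8$ for $C_3$ and $\eta_*=16$ for $C_4$. We describe a two-block graphon by $(c,X,Y,Z)$, where one block has measure $c$ and density $Z$, the other has density $X$, and $Y$ is the density between them.

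\begin{thm}\label{phases}
For each regular $H$ there is $p_0>0$ such that for every $p<p_0$ and every $r\in(p,1)$, all minimizers have at most two blocks. Moreover there is $r_*\in(r_-,r_+)$, with $(r_*/p)^e=1+\eta_*+o(1)$, for which the following hold. (Here $o(1)$ is as $p\to0$, uniformly in $r$.)
\begin{enumerate}[label=(\roman*)]
\item For $r\in(r_-,r_*)$ the minimizer is unique, its parameters are analytic in $r$, and $X/p$, $Y$, $Z$ are $1+o(1)$.
\item For $r\in(r_*,r_+)$ the minimizer is unique, its parameters are analytic in $r$, and $X/p$, $Y/p$, $Z$ are $1+o(1)$.
\item At $r_*$ there are exactly two minimizers, and $\Phi(p,\cdot)$ is not differentiable.
\end{enumerate}
The function $\Phi(p,\cdot)$ is analytic on $(p,1)$ except precisely at $r_-$, $r_*$ and $r_+$.
\end{thm}

For bounded $\eta$, which is the classical setting for (\ref{tail}), we do not need regularity.

\begin{thm}\label{general}
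For each $H$ and $\eta_0$ there is $p_0>0$ such that for $p<p_0$ and $0<\eta\le\eta_0$ every minimizer has at most three blocks, and at most two if $H$ is connected. The bound three cannot be lowered.
\end{thm}

These results do not answer the question of Lubetzky and Zhao in full. They say nothing when $p\ge p_0(H)$ and $r<p\Delta^{K/\Delta}$, and for triangles this includes the symmetry breaking region at moderate $p$.

For fixed $H$ and $\eta$ and $p\to0$, the asymptotics of $\Phi$ are due to Bhattacharya, Ganguly, Lubetzky and Zhao \cite{BGLZ}, and Cook and Dembo \cite{CD} showed that near-minimizers are \emph{approximately} made of a clique and a hub. What is new here is that the structure is exact at fixed $p$, and that the argument is uniform in $r$ and (for Theorem \ref{uniform}) in $H$.

Section \ref{reduction} reduces exact block structure to a crude pointwise property. Section \ref{main} states two lemmas supplying this property and derives the bounds on the number of blocks. After preliminaries in Section \ref{prelim}, the lemmas are proved in Sections \ref{pf1} and \ref{pf2}. Section \ref{pf3} completes Theorem \ref{phases}.

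\section{Reduction}\label{reduction}
Set $L=\ln(1/p)$, $q=p^\Delta$ and $s=r^\Delta$. Taking $W=1$ on a square of area $s$ and $W=p$ elsewhere shows that, for regular $H$,
\begin{equation}\label{cliquebound}
\Phi(p,r)\le sL.
\end{equation}
We write $|A|$ for the measure of $A\subseteq[0,1]$ and $\|\cdot\|$ for the $L^\Delta$ norm. For measurable $w:[0,1]\to[0,1]$ let
\[
\nu(w)=\int w^\Delta,\qquad J(w)=\frac1L\int I(w).
\]

From now on $W$ is a minimizer, and the functions $w_x=W(x,\cdot)$ are its \emph{rows}. For a vertex $i$ of $H$, obtain $t_i(w)$ from the integral $t(H,W)$ by deleting the variable $x_i$ and replacing each factor $W(x_i,x_k)$ by $w(x_k)$. For an ordered pair $(i,j)$ of adjacent vertices, obtain $t_{ij}(w,w')$ by deleting $x_i$, $x_j$ and the factor $W(x_i,x_j)$, and using $w$ and $w'$ for the remaining factors at $i$ and $j$. Set
\[
P(w)=\frac{s}{vr^e}\sum_it_i(w),\qquad G(w,w')=\frac{s}{vr^e}\sum_{(i,j)}t_{ij}(w,w').
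\]
Conditions of the following kind are familiar; compare \cite{CDi} for (a) and \cite{RS} for (b).

\begin{lemma}\label{first}
We have $t(H,W)=r^e$. After changing $W$ on a null set, $p<W<1$ and there is $\lambda>0$ such that:
\begin{enumerate}[label=(\alph*)]
\item $I'(W(x,y))=\lambda L\,G(w_x,w_y)$ for all $x,y$;
\item every row maximizes $F(w)=\lambda P(w)-J(w)$, and the maximum $f$ satisfies $0<f\le\lambda s$;
\item of any two rows, one is a.e.\ at least the other.
\end{enumerate}
\end{lemma}
\begin{proof}
Comparing $W$ with $\max\{W,p\}$ gives $W\ge p$ a.e., and moving $W$ toward $p$ shows that the constraint is tight. Let $\ell(W')$ be the derivative of $t(H,\cdot)$ at $W$ in the direction $W'-W$; thus
\[
\ell(W')=\frac12\iint\sum_{(i,j)}t_{ij}(w_x,w_y)\,(W'-W)(x,y)\,dx\,dy.
\]
If $W'$ is a graphon with $\ell(W')>0$, then a short step toward $W'$ is feasible, so $\cI(W')\ge\cI(W)$ by convexity. Also $\ell(1)>0$. So $W$ minimizes $\cI$ subject to $\ell\ge0$, and by convex duality it minimizes $\cI-\beta\ell$ for some $\beta\ge0$. Since $W\not\equiv p$, we have $\beta>0$. Minimizing pointwise gives (a) a.e., with
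\begin{equation}\label{beta}
\beta=2\lambda Ls/(vr^e).
\end{equation}
In particular $W>p$, and $W$ is bounded away from $1$.

Given $w$, shrink $W$ to a set of measure $1-\epsilon$ and add a block of measure $\epsilon$ with row $w$ and internal density $p$. Restore $t(H,\cdot)=r^e$ by adding a constant of size $O(\epsilon)$ to the old part. By (a) this correction changes $\beta t(H,\cdot)-\cI$ by $O(\epsilon^2)$, so the total change is
\[
2L\epsilon\Bigl(F(w)-\int F(w_x)\,dx\Bigr)+O(\epsilon^2).
\]
This cannot be positive. Hence almost every row maximizes $F$, and
$0<F(p)\le f\le\lambda\int P(w_x)\,dx=\lambda s$. Replacing the exceptional points by copies of a nonexceptional one, and redefining $W$ by the formula in (a), we may drop ``almost''.

Finally, $J(w\vee w')+J(w\wedge w')=J(w)+J(w')$, while
\[
\prod_k(a_k\vee b_k)+\prod_k(a_k\wedge b_k)\ge\prod_ka_k+\prod_kb_k
\]
for positive $a_k,b_k$, strictly if $a_1>b_1$ and $a_2<b_2$. As $\Delta\ge2$, two incomparable rows would give $F(w\vee w')+F(w\wedge w')>2f$.
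\end{proof}

Call a value $z\in(p,1)$ \emph{low} if $I'(z)\le1/\Delta$ and \emph{high} if $I'(z)\ge\frac34\Delta L$. A \emph{pattern} for $W$ is a measurable partition $[0,1]=\cA\cup\cB\cup\cC$, with empty parts allowed, such that $W(x,y)$ is high if $x$ or $y$ is in $\cA$ or both are in $\cC$, and is low otherwise. We think of $\cA$ as the hub and $\cC$ as the clique.

\begin{prop}\label{rigid}
If $q\le\Delta^{-20}$ and $W$ has a pattern, then $W$ is constant on the product of any two of its parts.
\end{prop}
\begin{proof}
This is a contraction argument in Thompson's metric \cite{Th}. The function $I'(z)/z^\Delta$ is nondecreasing wherever $(1-z)I'(z)\le1/\Delta$. This clearly includes the interval of low values. It also includes the interval of high values, since there $I'(z)\ge15\ln\Delta$ and
\[
1-z\le\exp[L-I'(z)]\le\exp[-I'(z)/3].
\]
Let $w,w'$ be rows from the same part, and let $M\le1/p$ be the supremum of $\max\{w/w',w'/w\}$. For each $y$ the values $w(y)$ and $w'(y)$ lie in the same one of the two intervals. So if $w(y)\ge w'(y)$, Lemma \ref{first}(a) gives
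\[
\left(\frac{w(y)}{w'(y)}\right)^\Delta\le\frac{I'(w(y))}{I'(w'(y))}=\frac{G(w,w_y)}{G(w',w_y)}\le M^{\Delta-1},
\]
because each $t_{ij}$ involves at most $\Delta-1$ factors of its first argument. By symmetry $M^\Delta\le M^{\Delta-1}$, so $w=w'$.
\end{proof}

\section{Main Lemmas}\label{main}
Our task is now to find a pattern. We do this separately for large and for bounded $r/p$.

\begin{lemma}\label{large}
There is an absolute constant $K\ge20$ such that if $H$ is $\Delta$-regular and $(r/p)^\Delta\ge\Delta^K$, then $W$ has a pattern with $\cA=\emptyset$. Moreover $\lambda\le2$ unless $W$ is constant.
\end{lemma}

\begin{lemma}\label{bounded}
Fix $H$ and consider a sequence of minimizers with $p\to0$ and $(r/p)^e\to1+\eta\in[1,\infty)$. Then $\lambda=O(1)$, and eventually $W$ has a pattern with the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $H$ is connected and not regular, then $\cC=\emptyset$.
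\item If $H$ is regular, then $\cA=\emptyset$ or $\cC=\emptyset$. The first holds if $\eta>\eta_*$ and the second if $\eta<\eta_*$.
\end{enumerate}
If $H$ is the disjoint union of $K_3$ and $K_{1,2}$ and $\eta$ is large enough, then eventually $W$ needs three blocks.
\end{lemma}

Given Proposition \ref{rigid}, Lemma \ref{large} implies Theorem \ref{uniform}. Lemma \ref{bounded} implies Theorem \ref{general}, since a sequence of counterexamples with $p\to0$ would have a subsequence along which $\eta$ converges. The two lemmas together give the first sentence of Theorem \ref{phases} in the same way.

The two proofs follow one plan. We first show that $W$ is close to a simple model in an average sense. This says nothing about individual rows, but it does determine the polynomial $P(w)$, with an error that is small \emph{relative to the size of $w$}. Since every row maximizes $\lambda P-J$, we can then describe all rows, however rare. Finally Lemma \ref{first}(a) turns information on rows into information on values.

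\section{Preliminaries}\label{prelim}
We use Finner's inequality \cite{Fin} in the following form. If $g_1,\ldots,g_m\ge0$ are functions of subsets of the coordinates of a product space, and each coordinate lies in exactly $\Delta$ of the subsets, then
\begin{equation}\label{finner}
\int\prod g_k\le\prod\|g_k\|,
\end{equation}
each norm being taken over the coordinates of its function. If a coordinate ranges over a set $A$ and lies in only $d<\Delta$ subsets, padding with copies of $\one_A$ gives the same bound with an extra factor $|A|^{1-d/\Delta}$.

\begin{lemma}\label{entropy}
Let $z\in[p,1]$.
\begin{enumerate}[label=(\alph*)]
\item If $q$ is less than a suitable absolute constant, then with $S=z^\Delta$ and $\kappa=2^{-9}$,
\[
I(z)/L\ge(1-q^\kappa)S+S(1-S)/4-4q.
\]
\item Let $\hat z=z-p$ if $z-p\ge L^{-2}$, and $\hat z=0$ otherwise. As $p\to0$, uniformly in $z$,
\[
I(z)/L\ge(1-o(1))\hat z+(L/4)(z-p-\hat z)^2.
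\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\tau=\ln(1/q)$ and $a=\ln(1/S)$. From $z\ln z\ge z-1$, $1-p\le L$ and $(1-z)/L\le a/\tau\le1$ we get
\[
I(z)/L\ge z-\frac{1-z}L\Bigl(1+\ln\frac L{1-z}\Bigr)\ge\sqrt S-\frac a\tau\Bigl(1+\ln\frac\tau a\Bigr).
\]
For large $\tau$ the subtracted term is at most $2\kappa\max\{a,q^\kappa\}$. If $S\ge2^{-8}$ then $2\kappa a\le(\sqrt S-S)/2$ and $2\kappa q^\kappa\le q^\kappa S$, and the claim follows from $\sqrt S-S\ge S(1-S)/2$.

For smaller $S$ let $b=\ln(z/p)\le L$. Integrating $I''(z)\ge1/(z(1-p))$ twice, and using $\exp[-x]\ge(2-x)/(2+x)$ at $x=b$ and $x=L$, gives
\[
\frac{I(z)}L\ge\frac{z(b-1+\exp[-b])}{(1-p)L}\ge\frac{zb^2}{2L^2}\ge\frac{\sqrt S}2\Bigl(1-\frac a\tau\Bigr)^2.
\]
This is at least $\sqrt S/8\ge2S$ if $\sqrt q\le S\le2^{-8}$, and at least $\frac12Sq^{-1/4}(\tau^{-1}\ln2)^2\ge2S$ if $2q\le S\le\sqrt q$. For $S\le2q$ there is nothing to prove.

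(b) With $u=z-p$, use $I(z)\ge u\ln(u/p)-u$ if $u\ge L^{-2}$, and $I(z)\ge u^2/(2z)$ otherwise.
\end{proof}

The next lemma is a stability statement for (\ref{finner}). For fixed $H$, results of this type appear in \cite{CD}; we need one whose bounds do not involve $v$. In this lemma and in Section \ref{pf1} there is a parameter $\epsilon\le\Delta^{-K}$, and \emph{$\delta$ stands for any quantity $M\Delta^M\epsilon^{1/M}$ with $M$ an absolute constant}, which may change between occurrences. Only finitely many values of $M$ occur, so by taking $K$ large we may assume that each $\delta$ is as small as we need, even after multiplication by a fixed power of $\Delta$.

\begin{lemma}\label{stable}
Let $H$ be $\Delta$-regular, $V$ a graphon, $S=V^\Delta$ and $\sigma>0$. Suppose that $t(H,V)\ge\sigma^{v/2}$, $\iint S\le(1+\epsilon)\sigma$ and $\iint S(1-S)\le\epsilon\sigma$. Then there is a set $C$ of measure $c=(1\pm\delta)\sqrt\sigma$ with
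\begin{equation}\label{near}
\iint|S-\one_{C\times C}|\le\delta c^2,\qquad\int|S(x,\cdot)-\one_C|\le\delta c\quad\text{for all }x\in C.
\end{equation}
\end{lemma}
\begin{proof}
Let $\mu=\iint S$, so $\mu\ge\sigma$ by (\ref{finner}). Set $m(x)=\int S(x,y)\,dy$, $g(x,y)=m(x)m(y)/\mu$, and $\rho=\mu^{-1}\iint S^{1/\Delta}g^{1-1/\Delta}$. Greedily choose an induced matching of $H$ with $k\ge v/(4\Delta)$ edges. Applying (\ref{finner}) to the unmatched variables, and then integrating over the matched ones, gives $t(H,V)\le\mu^{v/2}\rho^k$. So $\rho\ge1-2\Delta\epsilon$. By the AM--GM inequality,
\[
S^{1/\Delta}g^{1-1/\Delta}\le\tfrac2\Delta\sqrt{Sg}+(1-\tfrac2\Delta)g.
\]
Hence $\iint(\sqrt S-\sqrt g)^2\le\Delta(1-\rho)\mu$, and $\iint|S-g|\le\delta\sigma$ by Cauchy--Schwarz.

The function $z\min\{1,|1-z|\}$ is Lipschitz on $[0,\infty)$, so $\iint g\min\{1,|1-g|\}\le\delta\sigma$. That is, if $x,y$ are independent with density $m/\mu$, then $g(x,y)=1\pm\delta$ with probability at least $1-\delta$. Fixing a suitable $y$, we find a set $C_0$ of probability at least $1-\delta$ on which $m$ is constant up to a factor $1\pm\delta$. Some pair from $C_0$ has $g=1\pm\delta$. Thus $m=(1\pm\delta)\sqrt\sigma$ on $C_0$, $|C_0|=(1\pm\delta)\sqrt\sigma$, and $\iint|S-\one_{C_0\times C_0}|\le\delta\sigma$. By Markov's inequality, deleting a $\delta$-fraction of $C_0$ yields $C$.
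\end{proof}

Lastly we need the two-variable problem of \cite{BGLZ}. Let $H_k$ be the components of $H$, with $v_k$ vertices and $e_k$ edges. Call a set of vertices \emph{good} if it is independent and all its members have degree $\Delta$, and let $Q_k(\theta)=\sum\theta^{|D|}$, summed over good $D\subseteq V(H_k)$. For $\theta,\gamma\ge0$ set
\[
\Xi_k(\theta,\gamma)=\begin{cases}Q_k(\theta)+\gamma^{v_k}&\text{if $H_k$ is $\Delta$-regular,}\\Q_k(\theta)&\text{otherwise,}\end{cases}
\qquad\Xi=\prod_k\Xi_k.
\]
Say $(\theta,\gamma)$ is \emph{optimal} for $\eta$ if it minimizes $2\theta+\gamma^2$ subject to $\Xi(\theta,\gamma)\ge1+\eta$. For an optimal pair the constraint holds with equality.

\begin{lemma}\label{limit}
Let $H$ be regular. The increasing functions $\Xi(u/2,0)$ and $\Xi(0,\sqrt u)$ agree at exactly one $u_*>0$, and their derivatives differ there. An optimal pair has either $\gamma=0$ and $\eta\le\eta_*$, or $\theta=0$, $\gamma>1$ and $\eta\ge\eta_*$.
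\end{lemma}
\begin{proof}
Choose an independent set $D$ of $H_k$ with probability proportional to $\theta^{|D|}$. Conditioning on all other vertices shows that a given edge meets $D$ with probability at most $2\theta/(1+2\theta)$. Summing over edges gives
\begin{equation}\label{occupancy}
Q_k'/Q_k\le v_k/(1+2\theta),\qquad\text{so}\qquad Q_k(\theta)\le(1+2\theta)^{v_k/2}.
\end{equation}
Recall that $v_k\ge3$. If $0<\gamma\le1$, then $Q_k'\ge v_k$ gives $\Xi_k(\theta+\gamma^2/2,0)>\Xi_k(\theta,\gamma)$. If $\gamma>1$ and $\theta>0$, then (\ref{occupancy}) and strict convexity give $\Xi_k(\theta,\gamma)<1+(\gamma^2+2\theta)^{v_k/2}$. So neither kind of pair is optimal.

Let $h(u)=\ln\Xi(0,\sqrt u)-\ln\Xi(u/2,0)$. We have just seen that $h<0$ on $(0,1]$. For $u>1$, (\ref{occupancy}) gives
\[
h'(u)\ge\sum_k\frac{v_k}2\Bigl(\frac1{u+u^{1-v_k/2}}-\frac1{u+1}\Bigr)>0.
\]
Finally $h(u)>0$ for large $u$, since $H_k$ has no independent set larger than $v_k/2$ and at most two of that size. The lemma follows.
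\end{proof}

\section{Proof of Lemma \ref{large}}\label{pf1}
Take $\epsilon=(p/r)^\Delta$, so $q=\epsilon s$, and let $S=W^\Delta$. By (\ref{cliquebound}), (\ref{finner}) and Lemma \ref{entropy}(a), we have $s\le\iint S\le(1+\delta)s$ and $\iint S(1-S)\le\delta s$. So Lemma \ref{stable} provides $C$ satisfying (\ref{near}), with $c=|C|=(1\pm\delta)\sqrt s$. Let $B$ be its complement and write $w_C$ for the mean of $w$ on $C$.

\subsection{Estimates for $P$ and $G$}
We claim that for all $w,w'$,
\begin{align}
P(w)&\le c\,w_C^\Delta+\delta\nu(w),\label{Pup}\\
G(w,w')&=O\bigl(\Delta^3(\nu(w)\nu(w')/s)^{1-1/\Delta}\bigr),\label{Gup}
\end{align}
with an absolute implied constant, and that
\begin{equation}\label{low}
P(w)\ge(1-\delta)c\quad\text{and}\quad G(w,w')\ge(1-\delta)\Delta\qquad\text{if }w_C,w'_C\ge1-\delta.
\end{equation}
We cannot just replace $W$ by $\one_{C\times C}$, as the error would grow with $v$. Instead we use a Peierls argument, which modifies only the part of $H$ near the deleted vertices.

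Let $R$ be $\{i\}$ or $\{i,j\}$, according as we are estimating $t_i$ or $t_{ij}$, and let $N$ be the set of neighbors of $R$ outside $R$. Given values $x_k$ for $k\notin R$, consider the subgraph induced on $\{k\notin R:x_k\in B\}$, and let $U$ be the union of its components that meet $N$ or are adjacent to $N$. Put $D=R\cup N\cup U$, and let $\partial D$ be the set of neighbors of $D$ outside $D$. Then $x_k\in C$ for all $k$ in $N\setminus U$ and in $\partial D$. An exploration starting from $N$ and its neighbors finds a set $U$ of size $u$ with at most $2\Delta^2+\Delta u$ queries. So the number of possible $U$ of size $u$ is at most $\binom{2\Delta^2+\Delta u}u\le(7\Delta^2)^u$.

Fix $U$, and let $Z_D$ be the integral defining $t(H-D,W)$, restricted to $x_k\in C$ for $k\in\partial D$. If we place the vertices of $D$ in $C$ one at a time, then by (\ref{near}) and $1-W\le1-S$ each contributes a factor at least $(1-\delta)c$. Thus
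\begin{equation}\label{fill}
r^e=t(H,W)\ge Z_D\,((1-\delta)c)^{|D|}.
\end{equation}

To bound the contribution of $U$ to $t_i$ or $t_{ij}$, fix the variables outside $D$ and apply (\ref{finner}) to those in $D\setminus R$. By (\ref{near}):
\begin{enumerate}[label=(\roman*)]
\item an edge inside $D\setminus R$ contributes at most $c^{2/\Delta}$;
\item an edge from $D\setminus R$ to $\partial D$ contributes at most $c^{1/\Delta}$;
\item an edge of either kind gains a factor $\delta^{1/\Delta}$ if it meets $U$;
\item an edge at $i$ contributes at most $c^{1/\Delta}(\nu(w)/c)^{1/\Delta}$, and similarly at $j$.
\end{enumerate}

If $R=\{i\}$ there are at least $u(\Delta-1)/2\ge u\Delta/4$ edges as in (iii). So the contribution of $U$ is at most $Z_Dc^{|D|-2}\nu(w)\delta^{u/4}$. By (\ref{fill}), the nonempty sets $U$ together contribute at most $\delta r^e\nu(w)/c^2$. The empty set contributes at most $Z_Dc^\Delta w_C^\Delta$. Using (\ref{fill}) again, and $cw_C^\Delta\le\nu(w)$, we get
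\begin{equation}\label{single}
s\,t_i(w)/r^e\le c\,w_C^\Delta+\delta\nu(w)\le(1+\delta)\nu(w)
\end{equation}
for each $i$, which gives (\ref{Pup}).

If $R=\{i,j\}$ there are at least $(u-1)\Delta/6$ edges as in (iii). Indeed, each vertex of $U$ has at least $\Delta/3$ neighbors outside $R$, unless $\Delta=2$ and $R$ lies in a triangle, in which case $u\le1$. The same summation now bounds $t_{ij}(w,w')/r^e$ by $O(\Delta^2c^{-2}(\nu(w)\nu(w')/c^2)^{1-1/\Delta})$, giving (\ref{Gup}).

For (\ref{low}) take $D=R\cup N$. For each $k$, by (\ref{single}) and (\ref{near}), the part of the integral $t(H,W)$ with $x_k\in B$ is $\int_Bt_k(w_x)\,dx\le\delta r^e$. A union bound over the $O(\Delta^2)$ vertices of $D\cup\partial D$ gives $Z_Dc^{|D|}\ge(1-\delta)r^e$. Now place $N$ uniformly in $C$, with $\partial D$ already in $C$. Each of the $O(\Delta^2)$ factors involving $N$ lies in $[0,1]$ and has mean at least $1-\delta$, so their product has mean at least $1-\delta$. Hence $t_i(w)$ (resp.\ $t_{ij}(w,w')$) is at least $(1-\delta)Z_Dc^{|N|}\ge(1-\delta)r^ec^{-|R|}$, which is (\ref{low}).

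\subsection{The rows}
For a row $w$ let $a$ be the mean of $w^\Delta$ on $C$ and $b=\int_Bw^\Delta$, so that $\nu(w)=ca+b$. With means and variances taken over $C$,
\[
w_C^\Delta\le a-\Var(w^{\Delta/2})\le a-\tfrac14\Var(w^\Delta)=a-\tfrac14a(1-a)+\tfrac14\E[w^\Delta(1-w^\Delta)].
\]
So (\ref{Pup}) and Lemma \ref{entropy}(a) give
\begin{equation}\label{key}
P(w)-J(w)\le\delta\nu(w)+4q-b-ca(1-a)/4.
\end{equation}
They also give, since $q\le\delta c$,
\begin{equation}\label{fup}
0<f=F(w)\le(\lambda(1+\delta)-1+\delta)\nu(w)+\delta c.
\end{equation}
Applying this to a row from $C$ shows that $\lambda\ge1-\delta$. In the other direction, testing $F$ on $\max\{\one_C,p\}$ and using (\ref{low}),
\begin{equation}\label{flow}
f\ge(\lambda(1-\delta)-1)c.
\end{equation}

Suppose first that every row has $\nu(w)>c/2$. Then (\ref{near}) gives $|B|\le\delta$, so $c\ge1-\delta$ and every row has $a\ge1/3$. Write $f=(\lambda-1)P(w)+(P(w)-J(w))$ and note that $P(w)\le a+\delta$. Then (\ref{key}) and (\ref{flow}) give
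\[
(\max\{\lambda-1,0\}+1/13)(1-a)\le\delta(1+\lambda).
\]
So $w_C\ge a\ge1-\delta$ for every row. By (\ref{low}) and Lemma \ref{first}(a), all values of $W$ are high. Thus $\cC=[0,1]$ is a pattern, and $W$ is constant by Proposition \ref{rigid}.

Suppose instead that some row has $\nu(w)\le c/2$. Comparing (\ref{fup}) for this row with (\ref{flow}) gives $\lambda\le1+\delta$. Then (\ref{key}) and $f>0$ show that every row satisfies
\[
b+ca(1-a)/4\le\delta\nu(w)+4q.
\]
Let $\cB$ consist of the points whose rows have $a\le1/2$, and let $\cC$ be the rest. By the last display, rows from $\cB$ have $\nu(w)\le40q$, while rows from $\cC$ have $\nu(w)\le2c$ and $w_C\ge a\ge1-\delta$. So $W$ is high on $\cC\times\cC$, by (\ref{low}). For any other pair, $\nu(w_x)\nu(w_y)/s=O(\sqrt q)$, and (\ref{Gup}) gives
\[
I'(W(x,y))=O(\Delta^3q^{1/4}\ln(1/q))\le1/\Delta.
\]
Thus $W(x,y)$ is low, and we have our pattern.\qed

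\section{Proof of Lemma \ref{bounded}}\label{pf2}
Here $H$ is fixed and implied constants may depend on $H$ and $\eta$. It is enough to prove the lemma along some subsequence of any given subsequence, so we may assume that bounded quantities converge. Let $d_i$ be the degree of $i$ in $H$, and let $u$ be the optimal value of $2\theta+\gamma^2$.

A hub of measure $\theta q$ and a disjoint clique of measure $\gamma\sqrt q$, planted in the constant graphon $p$, cost at most $(2\theta+\gamma^2)qL$ and give $H$-density at least $(\Xi(\theta,\gamma)-o(1))p^e$. Hence $\Phi\le(u+o(1))qL$, and Lemma \ref{entropy}(b) gives
\begin{equation}\label{hat}
\iint\hat W\le(u+o(1))q,\qquad\|W-p-\hat W\|=o(p),\qquad\|W\|=O(p).
\end{equation}
Likewise, for any $w$ with values in $[p,1]$,
\begin{equation}\label{hatrow}
\int\hat w\le(1+o(1))J(w),\quad\|w-p-\hat w\|^\Delta=o(J(w)),\quad\nu(w)=O(q+J(w)).
\end{equation}
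For such $w,w'$, (\ref{finner}) gives
\begin{equation}\label{crude}
P(w)=O(\nu(w)),\qquad G(w,w')=O\bigl((\nu(w)\nu(w')/q)^{1-1/\Delta}\bigr).
\end{equation}
Changing one factor at a time, (\ref{finner}) also shows that if $W$ is altered by $o(p)$ in norm, then $t(H_k,W)$ changes by $o(p^{e_k})$, and $P$ and $G$ change by $o(1)$ times the bounds in (\ref{crude}).

A vertex of degree $\Delta$ shows that $P(1)=\Omega(1)$. Since $\lambda P(1)-1\le f\le\lambda s$, we get $\lambda=O(1)$ and $f=O(q)$. Let $\lambda_0=\lim\lambda$.

\subsection{A model for $W$}
This step follows the ideas of \cite{BGLZ,CD}. It is shortened by the next observation, an analogue of the degree condition for cores in \cite{HMS}. Write $\nu_x=\nu(w_x)$. If $\hat W(x,y)>0$ then $I'(W(x,y))\ge L/2$, so Lemma \ref{first}(a) and (\ref{crude}) give
\begin{equation}\label{core}
\nu_x\nu_y=\Omega(q).
\end{equation}

We have $\int\nu_x\,dx=O(q)$. By pigeonhole over a slowly growing number of disjoint intervals, there is $\epsilon\to0$ with $\epsilon\ge q^{1/6}$ such that the points with $\epsilon^3\le\nu_x<\epsilon$ contribute $o(q)$ to this integral. Let
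\[
A_1=\{x:\nu_x\ge\epsilon\},\qquad B_1=\{x:\nu_x\le q\epsilon^{-2}\},
\]
and let $C_1$ be the rest. Then $|A_1|=O(q/\epsilon)$ and $|A_1\cup C_1|=O(\epsilon^2)$, so $A_1\times(A_1\cup C_1)$ has measure $o(q)$. By (\ref{core}), $\hat W(x,y)=0$ if $x\in B_1$ and $\nu_y<\epsilon^3$. Therefore $\|W-W_1\|=o(p)$, where $W_1$ is $p$ on $B_1^2$, is $\hat W$ on $A_1\times B_1$, $B_1\times A_1$ and $C_1^2$, and is $0$ elsewhere. Define $\theta,\gamma$ by
\[
\iint_{A_1\times B_1}\hat W=(\theta+o(1))q,\qquad\iint_{C_1^2}\hat W=(\gamma^2+o(1))q.
\]
By (\ref{hat}), $2\theta+\gamma^2\le u$.

In $t(H_k,W_1)$, either all vertices are placed in $C_1$, or an independent set $D$ is placed in $A_1$ and the rest in $B_1$. By (\ref{finner}), the first case contributes at most $(\gamma^{v_k}+o(1))p^{e_k}$, and only $o(p^{e_k})$ if $H_k$ is not $\Delta$-regular. The second contributes at most $(\theta^{|D|}+o(1))p^{e_k}$, and only $o(p^{e_k})$ if $D$ is not good. So $\Xi(\theta,\gamma)\ge1+\eta$. It follows that $(\theta,\gamma)$ is optimal, that $\Xi(\theta,\gamma)=1+\eta$, and hence that each of these bounds is attained up to $o(p^{e_k})$.

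Take $D$ to be a single vertex of degree $\Delta$, and let $d(x)=\int_{B_1}\hat W(x,y)\,dy$. Attainment says that $\int_{A_1}(d-d^\Delta)=o(q)$. So on $A_1\times B_1$ the function $\hat W$ is within $o(q)$ in $L^1$ of the indicator of $A\times B_1$, where $A=\{x\in A_1:d(x)\ge1/2\}$. If $\gamma>0$, then by optimality some $H_k$ is $\Delta$-regular. For $V=\hat W\one_{C_1^2}$, the quantities $t(H_k,V)^{2/v_k}\le\iint V^\Delta\le\iint V$ are then all $(\gamma^2+o(1))q$. So Lemma \ref{stable} applies to $H_k$ and $V$ with parameter $o(1)$, and gives a set $C\subseteq C_1$. If $\gamma=0$ take $C=\emptyset$.

Let $B$ be the complement of $A\cup C$. We have shown that
\begin{equation}\label{model}
\|W-W_0\|=o(p),\qquad|A|=(\theta+o(1))q,\qquad|C|=(\gamma+o(1))\sqrt q,
\end{equation}
where $W_0$ is $p$ on $B^2$, is $1$ on $A\times B$, $B\times A$ and $C^2$, and is $0$ elsewhere.

This already gives the last sentence of the lemma. There $\Xi=(1+3\theta+\gamma^3)(1+\theta)$. At cost $u$ this is $O(u^2)$ on the axes but can be $\Omega(u^{5/2})$, so for large $\eta$ both $\theta$ and $\gamma$ are positive (as noticed in \cite{BGLZ}). By (\ref{model}), $\nu_x$ then has each of the orders $1$, $\sqrt q$ and $q$ on a set of positive measure.

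\subsection{The rows}
For $w\ge p$, write $\hat w_A,\hat w_B,\hat w_C$ for the means of $\hat w$ on the three sets (zero for a null set). Let $\omega=\lim s/(vq)$. For a vertex $i$ of $H_k$ and a good $D\subseteq V(H_k)\setminus\{i\}$, let $\pi_{i,D}=\omega\theta^{|D|}/\Xi_k$, and let $m=m(i,D)$ be the number of neighbors of $i$ in $D$. Set
\[
\alpha_C=\omega\sum_{H_k\ \Delta\text{-regular}}\frac{v_k\gamma^{v_k-2}}{\Xi_k},\qquad
\alpha_A=\sum_{d_i=\Delta,\ m=0}\pi_{i,D}=\omega\sum_k\frac{Q_k'(\theta)}{\Xi_k}.
\]
Replacing $W$ by $W_0$ and $w$ by $p+\hat w$, which (\ref{hatrow}) and (\ref{model}) allow, we find that uniformly in $w$,
\begin{equation}\label{Pmodel}
P(w)=\alpha_C|C|\hat w_C^\Delta+q\sum_{i,D}\pi_{i,D}\,\hat w_A^{\,m}\Bigl(1+\frac{\hat w_B}p\Bigr)^{d_i-m}+o(q+J(w)).
\end{equation}
The first term comes from placing $H_k-i$ in $C$, and the second from placing $D$ in $A$ and the rest of $H_k-i$ in $B$. (If $H_k$ is not $\Delta$-regular the first placement contributes $O(\sqrt p\,|C|\hat w_C)$, and a set $D$ that is not good loses a factor $p$.) In particular,
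\begin{equation}\label{Pbig}
P(w)=\alpha_C|C|\hat w_C^\Delta+\alpha_A\hat w_B^\Delta+o(J(w))\qquad\text{if }J(w)/q\to\infty.
\end{equation}
Since $f=O(q)$, testing $F$ on $1$ and (if $\gamma>0$) on $\max\{\one_C,p\}$ gives
\begin{equation}\label{kkt}
\lambda_0\alpha_A\le1,\qquad\lambda_0\alpha_C\le1.
\end{equation}

Consider any sequence of rows with $J(w)/q\to\infty$. By $f>0$, (\ref{hatrow}) and (\ref{Pbig}),
\[
|C|\hat w_C+\hat w_B\le(1+o(1))J(w)\le\lambda_0\alpha_C|C|\hat w_C^\Delta+\lambda_0\alpha_A\hat w_B^\Delta+o(J(w)).
\]
By (\ref{kkt}) this forces equality term by term, up to $o(J(w))$. So along a subsequence, according as $\hat w_B=\Omega(J(w))$ or $\hat w_B=o(J(w))$, one of the following holds:
\begin{align}
&\hat w_B\to1,\quad J(w)\to1,\quad\lambda_0\alpha_A=1;\label{hubrow}\\
&\hat w_C\to1,\quad J(w)\sim|C|,\quad\lambda_0\alpha_C=1,\quad\gamma>0.\label{cliquerow}
\end{align}

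Put $x$ in $\cA$ if $J(w_x)\ge1/2$, in $\cB$ if $J(w_x)\le q^{3/4}$, and in $\cC$ otherwise. Then $|\cA|=O(q)$ and $|\cB|\to1$. We may assume that each part is either always empty or never empty along our sequence. Since the dichotomy applies to every sequence of rows, we have, uniformly, (\ref{hubrow}) on $\cA$, (\ref{cliquerow}) on $\cC$, and $J(w)=O(q)$ on $\cB$. We check that this partition is a pattern.

On $\cB\times(\cB\cup\cC)$, (\ref{crude}) gives $I'(W)=O(Lq^{1/4})$, so $W$ is low. On $\cC\times\cC$ and $\cA\times\cB$ the bound for $G$ in (\ref{crude}) is $O(1)$, so we may compute $G$ with $W_0$ at the cost of $o(1)$. On $\cC\times\cC$, the placements in $C$ give $G\ge\Delta\alpha_C-o(1)$. So $I'(W)\ge(\Delta-o(1))L$ and $W$ is high.

Now suppose $\cA\ne\emptyset$, so that $\lambda_0\alpha_A=1$. We first show that if $\theta>0$ then $\hat w_A\to1$ for rows $w$ from $\cB$. For such a row $\hat w$ is supported on $\cA$, so $\hat w_B=O(q)$ and $\hat w_C=o(1)$. Hence (\ref{Pmodel}) gives
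\[
f/q\le g(\hat w_A)+o(1),\qquad\text{where }g(z)=\lambda_0\sum_{i,D}\pi_{i,D}z^m-\theta z,
\]
while testing $F$ on $\max\{\one_A,p\}$ gives $f/q\ge g(1)-o(1)$. Counting the edges leaving $D$ shows that $\sum m\pi_{i,D}=\Delta\theta\alpha_A$. Always $m\le\Delta$, and some positive term has $m=1$. So $\sum_{m\ge1}\pi_{i,D}>\theta\alpha_A$, that is, $g(1)>g(0)$. As $g$ is convex, $\hat w_A\to1$.

For $(x,y)\in\cA\times\cB$, keep those terms of $t_{ij}(w_x,w_y)$ in which a set $D$ with $D\cup\{i\}$ good is placed in $A$, and the rest of the component in $B$. By (\ref{hubrow}) and the previous paragraph, each contributes at least $\pi_{i,D}-o(1)$ to $G$. There are $\Delta$ choices of $j$ for each $i$, so $G\ge\Delta\alpha_A-o(1)$ and $W(x,y)$ is high. Finally, by Lemma \ref{first}(c) rows from $\cA\cup\cC$ dominate rows from $\cB$, and $G$ is monotone. So $W$ is high on all of $\cA\times[0,1]$, and we have a pattern.

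It remains to check (i) and (ii). If $\cC\ne\emptyset$ then $\gamma>0$. This is impossible for connected irregular $H$, and for regular $H$ it implies $\eta\ge\eta_*$ by Lemma \ref{limit}. If $H$ is regular and $\gamma>0$, the same lemma gives $\theta=0$ and $\gamma>1$. Then $\alpha_A<\alpha_C$, so $\lambda_0\alpha_A<1$ by (\ref{kkt}), and $\cA=\emptyset$. Thus $\cA\ne\emptyset$ implies $\gamma=0$, and hence $\cC=\emptyset$ and $\eta\le\eta_*$.\qed

\section{Proof of Theorem \ref{phases}}\label{pf3}
Fix a regular $H$ and let $p$ be small. By Section \ref{main}, a nonconstant minimizer has two blocks, has $\lambda=O(1)$, and is of one of two kinds. It is a \emph{hub} if $X$ is low and $Y,Z$ are high, and then $\eta\le2\eta_*$. It is a \emph{clique} if $X,Y$ are low and $Z$ is high, and then $\eta\ge\eta_*/2$. Note that low values are at most $2p$ and high values are at least $1-\sqrt p$.

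Regard $T=t(H,\cdot)$ and $\cI$ as functions of $(c,X,Y,Z)$. With $\beta$ as in (\ref{beta}), Lemma \ref{first} says that $T=r^e$ and $\nabla\cI=\beta\nabla T$. Set
\[
\chi_1=\frac{\beta\,\partial_XT}{L(1-c)^2},\qquad\chi_2=\frac{\beta\,\partial_YT}{2Lc(1-c)},\qquad\chi_3=\frac{\beta\,\partial_ZT}{Lc^2}.
\]
These are polynomials, as the divisions are exact. With $\psi(\chi)=p^{1-\chi}/(1-p+p^{1-\chi})$, the inverse of $I'/L$, and $I_k=I(\psi(\chi_k))$, our equations become
\begin{equation}\label{system}
\begin{gathered}
X=\psi(\chi_1),\qquad Y=\psi(\chi_2),\qquad Z=\psi(\chi_3),\\
2(1-c)(I_2-I_1)+2c(I_3-I_2)=\beta\,\partial_cT,\qquad T=r^e.
\end{gathered}
\end{equation}

For each kind we rescale the five unknowns so that (\ref{system}) is $C^1$-close to a system that can be solved by inspection. We use two facts about a function $\chi$ of the rescaled unknowns, both immediate from $\psi'=L\psi(1-\psi)$ and $1-\psi(\chi)\le p^{\chi-1}$.
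\begin{enumerate}[label=(\alph*)]
\item If $\chi$ has $C^1$ norm $O(\rho)$ with $\rho\le\sqrt p$, then in $C^1$ we have $\psi(\chi)/p\to1$ and $I(\psi(\chi))=O(pL^2\rho^2)$.
\item If $\chi\ge3/2$ and $|\nabla\chi|=O(\chi)$, then $\psi(\chi)\to1$ and $I(\psi(\chi))/L\to1$ in $C^1$.
\end{enumerate}
For $D\subseteq V(H)$, let $e_D$, $e'_D$ and $e''_D$ be the numbers of edges with two, one and no ends in $D$.

\medskip
\emph{Hubs.} Put $c=\theta q$, $X=px$ and $\beta=bLp^{\Delta-e}$. Then $T=p^e\cT$, where
\[
\cT=\sum_D\theta^{|D|}(1-c)^{v-|D|}(pZ)^{e_D}Y^{e'_D}x^{e''_D}.
\]
On bounded sets $\chi_1=O(p^{\Delta-1})$ in $C^1$, while $\chi_2$ and $p^{\Delta-1}\chi_3$ converge to polynomials. At the solution with $\theta\ge0$ of
\begin{equation}\label{hublimit}
x=Y=Z=1,\qquad bQ'(\theta)=2,\qquad Q(\theta)=1+\eta,
\end{equation}
the first of these polynomials equals $\Delta$ and the second is positive. So near this solution (a) applies to $\chi_1$ and (b) to $\chi_2,\chi_3$. Divide the first, fourth and fifth equations of (\ref{system}) by $p$, $L$ and $p^e$. The result converges in $C^1$ to the system $x=Y=Z=1$, $b\,\partial_\theta\cT_0=2$, $\cT_0=1+\eta$, where $\cT_0$ is $\cT$ at $p=0$. This system is equivalent to (\ref{hublimit}), and its Jacobian is triangular and invertible since $Q'>0$. All of this is uniform for $0\le\eta\le2\eta_*$.

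\medskip
\emph{Cliques.} Put $c=\zeta\sqrt s$, $X=px$, $Y=py$ and $\beta=bLr^{\Delta-e}$. Let $\sigma=p/r$ and $\rho=p/\sqrt r\le\min\{\sigma,\sqrt p\}$. Then $T=r^e\cT$, where now
\[
\cT=\sum_D\zeta^{|D|}(1-c)^{v-|D|}Z^{e_D}(\rho y)^{e'_D}(\sigma x)^{e''_D}.
\]
If $D\ne V(H)$ then $e'_D+e''_D\ge\Delta$. So on bounded sets $\chi_1=O(p^{\Delta-1})$ and $\chi_2=O(\rho^{\Delta-1})$ in $C^1$. By (a), $I_1$ and $I_2$ are $O(pL^2\rho^{2\Delta-2})=o(\sqrt s)$ in $C^1$. Since $\rho\to0$ and $\sigma\sqrt s\le p$, the polynomial $\cT$ differs coefficientwise by $o(1)$ from
\[
\cT_0=\prod_k\bigl(\zeta^{v_k}Z^{e_k}+(\sigma x)^{e_k}\bigr).
\]
Let $R(\zeta)=\prod_k(\zeta^{v_k}+\sigma^{e_k})$. At the solution with $\zeta>0$ of
\begin{equation}\label{cliquelimit}
x=y=Z=1,\qquad bR'(\zeta)=2\zeta,\qquad R(\zeta)=1,
\end{equation}
we have $\chi_3=\Delta+o(1)$, so (b) applies nearby. Divide the first, second, fourth and fifth equations of (\ref{system}) by $p$, $p$, $L\sqrt s$ and $r^e$. The result is within $o(1)$ in $C^1$ of the system $x=y=Z=1$, $b\,\partial_\zeta\cT_0=2\zeta$, $\cT_0=1$. This is equivalent to (\ref{cliquelimit}), and again its Jacobian is triangular and invertible. All of this is uniform for $\eta\ge\eta_*/2$, since then $\sigma$ lies in a compact subset of $[0,1)$.

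\medskip
In each case the inverse function theorem shows that, for small $p$, (\ref{system}) has exactly one solution in a ball of fixed radius about the solution of (\ref{hublimit}) or (\ref{cliquelimit}). This solution is analytic in $r$ and is within $o(1)$ of the center. A minimizer of the corresponding kind must be this solution. Indeed, its rescaled unknowns are bounded, by (\ref{cliquebound}) and $\lambda=O(1)$. Its high values tend to $1$, and its low values are $(1+o(1))p$ by (a). The last two equations of (\ref{system}) then place it within $o(1)$ of the center. So for each $r$ there is at most one minimizer of each kind.

It remains to compare the two kinds for $\eta\in[\eta_*/2,2\eta_*]$. Here the constant $r$ is not a minimizer, since $I(r)=\Omega(p)$ exceeds $sL$. Both solutions have $0<c<1$, so both are feasible graphons. If $\Phi_1$ and $\Phi_2$ are their costs, it follows that $\Phi=\min\{\Phi_1,\Phi_2\}$. Define $u_1(\eta)$ and $u_2(\eta)$ by
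\[
\Xi(u_1/2,0)=\Xi(0,\sqrt{u_2})=1+\eta.
\]
Along each solution $d\Phi_k=\beta\,dT=\beta p^e\,d\eta$. So (\ref{hublimit}) and (\ref{cliquelimit}) show that $\Phi_k/(qL)\to u_k$ in $C^1$ as a function of $\eta$. By Lemma \ref{limit} and its proof, $u_1-u_2$ vanishes only at $\eta_*$, where it passes from negative to positive with nonzero derivative. Hence for small $p$ the same is true of $\Phi_1-\Phi_2$, at a single point $\eta_*+o(1)$. Let $r_*$ be the corresponding value of $r$.

By Theorem \ref{known}(b), $r_*\in(r_-,r_+)$ and all minimizers in this interval are nonconstant. This gives (i), (ii) and (iii). Finally, $\Phi(p,r)$ equals $I(r)$ outside $(r_-,r_+)$ and is smaller inside. So it is analytic on $(p,r_-)$ and $(r_+,1)$, but not at $r_-$ or $r_+$.\qed

\end{document}
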